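\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{step}{Step}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}

\title{A short proof of the existence of extremal functions\\
for the sharp $L^2$-Nash inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Humbert's existence theorem for extremal functions of
the sharp $L^2$-Nash inequality on a compact manifold. A variance inequality
for minimizers takes the place of all pointwise blow-up estimates.
\end{abstract}

\section{Introduction}

On a compact Riemannian manifold, a sharp inequality of Sobolev type has two
best constants. The first is Euclidean and the second depends on the geometry;
Hebey's book \cite{heb} surveys the subject. Whether equality can occur is a
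question of compactness, and it is usually settled by a fine pointwise study of
concentrating solutions. Humbert \cite{h2} carried out such a study for the
Nash inequality. The purpose of this note is to show that his theorem can be
proved without it.

Throughout, $(M,g)$ is a smooth compact Riemannian manifold without boundary,
of dimension $n\geq1$, and $S_g$ is its scalar curvature. The inequality
\[
\Big(\int_M u^2dv_g\Big)^{1+\frac2n}\leq
\Big(A\int_M|\nabla u|_g^2dv_g+B\int_Mu^2dv_g\Big)
\Big(\int_M|u|\,dv_g\Big)^{\frac4n}
\tag*{$N(A,B)$}
\]
is called \emph{valid} when it holds on $C^\infty(M)$, or equivalently on the
Sobolev space $H_1^2(M)$.

The Euclidean case is due to Carlen and Loss \cite{cl}; see also
\cite[Theorem 1.1]{bds}. Let $\B$ be the unit ball of $\R^n$ and $|\B|$ its
volume. Let $\lambda_1$ be the first nonzero radial Neumann eigenvalue of $\B$,
and $\varphi$ the radial eigenfunction equal to $1$ on $\partial\B$. Define the
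nonnegative function $v$ by $v=1-\varphi$ in $\B$ and $v=0$ outside. The
theorem of Carlen and Loss says that, for $w\in H_1^2(\R^n)\cap L^1(\R^n)$,
\begin{equation}\label{CL}
\|w\|_2^{2+\frac4n}\leq A_0\|\nabla w\|_2^2\,\|w\|_1^{\frac4n},
\qquad
A_0=\frac{n+2}{n\lambda_1}\Big(\frac{n+2}{2|\B|}\Big)^{\frac2n},
\end{equation}
with equality exactly when $w=c\,v(t(\cdot-a))$ for some $c\in\R$, $t>0$,
$a\in\R^n$.

The first best constant on $M$ is again $A_0$ (Druet, Hebey and Vaugon
\cite{dhv}), and the second one is
\[
B_0=\inf\{B\in\R:\ N(A_0,B)\text{ is valid}\}.
\]
Humbert \cite{h1} proved that $B_0$ is finite and at least
$\kappa_n\max_MS_g$, where
\[
\kappa_n=\frac{|\B|^{-\frac2n}}{6n}
\Big(\frac2{n+2}+\frac{n-2}{\lambda_1}\Big)\Big(\frac{n+2}2\Big)^{\frac2n}
\]
is a constant first computed in \cite{dhv}. An \emph{extremal function} is a
nonzero $u\in H_1^2(M)$ for which $N(A_0,B_0)$ is an equality. Djadli and Druet
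\cite{dd} treated the existence problem for Sobolev inequalities. For later
work on Nash and Gagliardo--Nirenberg inequalities, see \cite{c,cd,ms} and the
references there. The result we prove is the main theorem of \cite{h2}.

\begin{theorem}[Humbert]
If $B_0>\kappa_n\max_MS_g$, then $N(A_0,B_0)$ has an extremal function which
belongs to $C^{1,a}(M)$ for every $0<a<1$.
\end{theorem}

The proof goes as follows. We write the Nash inequality as a family of
quadratic inequalities indexed by a length $\e$, and we take a minimizer $u$
for each $\e$. The only difficulty is the limit $\e\to0$. Comparing $u$ with
$fu$, for a function $f\geq0$, bounds the variance of $f$ under the measure
$u\,dv$ in terms of $\int|\nabla f|^2u^2$. When $f$ runs over the coordinates
of an embedding of $M$ in some $\R^N$, this says that $u$ concentrates at a
single point, at scale $\e$, with a bounded second moment. One more test
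function bounds the fourth moments of $u$, $u^2$ and $|\nabla u|^2$. These
moments control every error term in the comparison of $g$ with the Euclidean
metric.

This argument, steps 1 and 2 below, replaces the concentration analysis of
\cite{h2}: the $L^\infty$ and $C^1$ estimates, the pointwise decay estimate,
the iterations and the tail estimates. We do not regularize the $L^1$ norm, and
we use elliptic theory only to get the regularity of the extremal function.
Apart from textbook facts, we rely only on the Euclidean theorem (\ref{CL})
with its equality cases, which \cite{h2} uses too.

Several ingredients are borrowed. The quadratic inequalities appear in the
proof of Carlen and Loss (see \cite[Section 4]{bds}). Identity (\ref{first})
is the usual localization identity, also used in \cite{h2}. Testing a
variational inequality with the coordinates of an embedding is a classical
device in eigenvalue estimates \cite{her,r}. The comparison with $\R^n$ through
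Cartan's expansion follows \cite{dd,h2}, and step 5 rederives the constant of
\cite{dhv} by integration by parts.

Since $u\equiv1$ gives $B_0\geq Vol(M)^{-2/n}$, the corollary stated in
\cite{h2} follows.

\begin{cor}
The conclusion of theorem 1 holds if $Vol(M)^{-2/n}>\kappa_n\max_MS_g$, and
hence whenever $S_g\leq0$.
\end{cor}

The proof does not assume that $B_0$ is finite. It gives this result of
\cite{h1} at the same time.

\section{Proof of theorem 1}

We write $\lambda=\lambda_1$ and $\tau=\lambda/|\B|$, and we use the sign
convention $\Delta=-\operatorname{div}\nabla$. For $m>0$, differentiation in
$\e$ shows that
\begin{equation}\label{max}
A_0^{-1}m^{-\frac4n}
=\max_{\e>0}\big(\lambda\e^{-2}-\tau\e^{-n-2}m^2\big),
\end{equation}
and that the maximum is attained only at $\e^n=\frac{n+2}{2|\B|}m^2$. For a
metric $h$, put
\[
Q_h(z)=\int|\nabla z|_h^2\,dv_h-\lambda\int z^2dv_h
+\tau\Big(\int|z|\,dv_h\Big)^2 .
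\]

Consider first the Euclidean metric $\xi$. By (\ref{CL}) and (\ref{max}), the
latter with $\e=1$ and $m=\|w\|_1/\|w\|_2$, we have $Q_\xi(w)\geq0$ for every
nonzero $w\in H_1^2\cap L^1$. Equality holds if and only if $w$ is optimal in
(\ref{CL}) and $\|w\|_2^2=\frac{n+2}{2|\B|}\|w\|_1^2$. Now $v$ satisfies
\begin{equation}\label{eqv}
\Delta v=\lambda(v-1)\ \text{ in }\B,\qquad
v=|\nabla v|=0\ \text{ on }\partial\B .
\end{equation}
Integrating this against $1$ and against $v$ gives $\int v=|\B|$ and
$\int(|\nabla v|^2-\lambda v^2)=-\lambda|\B|$. Thus $Q_\xi(v)=0$, and the
equality condition yields
\begin{equation}\label{intv}
\int v=|\B|,\qquad \int v^2=\frac{n+2}2|\B|,\qquad
\int|\nabla v|^2=\frac n2\lambda|\B| .
\end{equation}
A nontrivial dilation changes the ratio $\|w\|_2/\|w\|_1$. Therefore
\begin{equation}\label{eucl}
Q_\xi(w)\geq0,\ \text{ with equality only for } w=c\,v(\cdot-a),\quad
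c\in\R,\ a\in\R^n .
\end{equation}

On $(M,g)$, let $\Lambda=\{u\in H_1^2(M):\|u\|_2=1\}$ and, for $\e>0$,
\begin{equation}\label{defb}
b(\e)=\max_{u\in\Lambda}
\big(\lambda\e^{-2}-\tau\e^{-n-2}\|u\|_1^2-\|\nabla u\|_2^2\big).
\end{equation}
The maximum exists by Rellich's theorem. Replacing $u$ by $|u|$, we see that it
is attained at a nonnegative function. Since $\|u\|_1^2\leq Vol(M)$ on
$\Lambda$, the function $b$ is continuous on $(0,\infty)$. By (\ref{max}),
\begin{equation}\label{B0}
B_0=\sup_{u\in\Lambda}\big(\|u\|_1^{-\frac4n}-A_0\|\nabla u\|_2^2\big)
=A_0\sup_{\e>0}b(\e)\ \in(0,+\infty].
\end{equation}
Our task is to show that the last supremum is attained.

From now on, unless stated otherwise, \emph{integrals, norms and gradients on
$M$ refer to the metric $g_\e=\e^{-2}g$}. Let $u=u_\e\geq0$ be a multiple of a
maximizer in (\ref{defb}), normalized by $\|u\|_2=1$ in this metric. Put
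$m=\|u\|_1$ and $\mu=\lambda-\e^2b(\e)$. After rescaling, (\ref{defb}) reads
\begin{equation}\label{min}
\|\nabla z\|_2^2+\tau\|z\|_1^2\geq\mu\|z\|_2^2
\ \text{ for all }z\in H_1^2(M),\ \text{ with equality for }z=u .
\end{equation}
In particular, $Q_{g_\e}(u)=-\e^2b(\e)$.

We also need a crude Nash inequality. Applying (\ref{CL}) in finitely many
charts, with a partition of unity, shows that $N(A,A)$ is valid for $g$ if $A$
is large. Then $N(A,\e^2A)$ is valid for $g_\e$. For $\e\leq1$, Young's
inequality gives
$\|z\|_2^2\leq\frac1{\lambda+2}(\|\nabla z\|_2^2+\|z\|_2^2)+C\|z\|_1^2$, that is,
\begin{equation}\label{crude}
(\lambda+1)\|z\|_2^2\leq\|\nabla z\|_2^2+C\|z\|_1^2
\quad\text{for all }z\in H_1^2(M).
\end{equation}
Here and below, $C$ stands for positive constants independent of $\e$.

In steps 1 to 5, $\e\leq1$ runs through a sequence which tends to $0$ and along
which $b(\e)\geq0$. Then $\|\nabla u\|_2^2+\tau m^2=\mu\leq\lambda$. Together
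with (\ref{crude}) for $z=u$, this gives
\begin{equation}\label{mass}
\|\nabla u\|_2^2\leq\lambda,\qquad C^{-1}\leq m\leq C .
\end{equation}

\begin{step}
For every nonnegative $f\in C^\infty(M)$,
\begin{gather}
\|\nabla(fu)\|_2^2+\tau m\int_Mf^2u
=\mu\|fu\|_2^2+\int_M|\nabla f|^2u^2,\label{first}\\
\frac\tau2\iint_{M\times M}\big(f(x)-f(y)\big)^2u(x)u(y)
\leq\int_M|\nabla f|^2u^2.\label{var}
\end{gather}
\end{step}

\noindent For small $|s|$, the function $z=(1+sf^2)u$ is nonnegative, so both
sides of (\ref{min}) are polynomials in $s$. Their difference has a minimum at
$s=0$. Hence
\[
\int_M\langle\nabla u,\nabla(f^2u)\rangle+\tau m\int_Mf^2u=\mu\int_Mf^2u^2 .
\]
This is (\ref{first}), because
$\langle\nabla u,\nabla(f^2u)\rangle=|\nabla(fu)|^2-|\nabla f|^2u^2$.
Next, subtract (\ref{min}) with $z=fu$ from (\ref{first}). We obtain
\[
\tau\Big(m\int_Mf^2u-\Big(\int_Mfu\Big)^2\Big)\leq\int_M|\nabla f|^2u^2,
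\]
which is (\ref{var}).

\medskip
Fix a smooth embedding $F=(F_1,\dots,F_N):M\to\R^N$. After a dilation and a
translation, we may assume that $\sum_i|\nabla F_i|_g^2\leq1$ and $F_i\geq0$.

\begin{step}
There is a point $p=p_\e\in M$ such that the function $\rho=\e^{-1}|F-F(p)|$
satisfies
\begin{equation}\label{mom}
\int_M(1+\rho^4)\big(u+u^2+|\nabla u|^2\big)\leq C .
\end{equation}
\end{step}

\noindent The functions $f_i=F_i/\e$ satisfy $\sum_i|\nabla f_i|^2\leq1$ in the
metric $g_\e$. Applying (\ref{var}) to each of them and summing, we get
\[
\iint_{M\times M}\e^{-2}|F(x)-F(y)|^2u(x)u(y)\leq\frac2\tau .
\]
The measure $u(y)\,dv_{g_\e}(y)$ has total mass $m$. So for some $p\in M$, by
(\ref{mass}),
\begin{equation}\label{second}
\|\rho^2u\|_1\leq\frac2{\tau m}\leq C .
\end{equation}
Let $X=\|\rho^2u\|_2$. The function $\rho^2$ is smooth and
$|\nabla\rho^2|\leq2\rho$. By the Cauchy--Schwarz inequality,
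$\int_M|\nabla\rho^2|^2u^2\leq4\int_M\rho^2u^2\leq4X$. Hence (\ref{first})
with $f=\rho^2$ gives
\begin{equation}\label{fourth}
\|\nabla(\rho^2u)\|_2^2+\tau m\int_M\rho^4u\leq\lambda X^2+4X .
\end{equation}
Now take $z=\rho^2u$ in (\ref{crude}), and use (\ref{second}) and
(\ref{fourth}):
\[
(\lambda+1)X^2\leq\lambda X^2+4X+C .
\]
So $X^2=\int_M\rho^4u^2$ is bounded. By (\ref{fourth}) and (\ref{mass}), so are
$\int_M\rho^4u$ and $\|\nabla(\rho^2u)\|_2$. Finally,
$\|\rho^2\nabla u\|_2\leq\|\nabla(\rho^2u)\|_2+2\sqrt X\leq C$. With
(\ref{mass}), this proves (\ref{mom}).

\medskip
We now move $u$ to $\R^n$. Fix $\delta\in(0,\frac12)$ such that $2\delta$ is
less than the injectivity radius of $g$. Fix a smooth function
$\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\delta]$ and to $0$ on
$[2\delta,\infty)$, and let $\eta=\chi(d_g(p,\cdot))$. Identify $T_pM$ with
$\R^n$ by a $g$-orthonormal frame, and set
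\[
w_\e(x)=(\eta u)(\exp_p(\e x))\ \text{ if }|x|<2\delta/\e,\qquad
w_\e(x)=0\ \text{ otherwise}.
\]
Let $\Ric_p$ be the Ricci tensor of $g$ at $p$. Let $K_p(x,\zeta)$ be
$|x\wedge\zeta|^2$ times the sectional curvature of $g$ on the plane spanned by
$x$ and $\zeta$. This is a quadratic form in $x\wedge\zeta$, and its trace in
$\zeta$ is $\Ric_p(x,x)$. For $w\geq0$ on $\R^n$, with Euclidean norms, put
\[
T_p(w)=\frac16\int_{\R^n}\Ric_p(x,x)
\big(|\nabla w|^2-\lambda w^2+2\tau\|w\|_1w\big)dx
-\frac13\int_{\R^n}K_p(x,\nabla w)\,dx .
\]

\begin{step}
We have $\|w_\e\|_2\to1$, and
\begin{gather}
\int_{\R^n}(1+|x|^4)\big(w_\e+w_\e^2+|\nabla w_\e|^2\big)dx\leq C,\label{momw}\\
b(\e)+\e^{-2}Q_\xi(w_\e)=T_{p_\e}(w_\e)+O(\e).\label{exp}
\end{gather}
\end{step}

\noindent Since $F$ is an embedding and $M$ is compact,
$\rho\geq(C\e)^{-1}\min(1,d_g(p,\cdot))$. By (\ref{mom}), the integral of
$u+u^2+|\nabla u|^2$ over $\{d_g(p,\cdot)\geq\delta\}$ is then $O(\e^4)$. As
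$|\nabla\eta|\leq C$, it follows that
\begin{equation}\label{cut}
\|\eta u\|_2^2=1+O(\e^4),\qquad Q_{g_\e}(\eta u)=-\e^2b(\e)+O(\e^4).
\end{equation}
Let $g_{ij}$ be the components of $g$ in normal coordinates at $p$. In the
chart $x\mapsto\exp_p(\e x)$, $|x|<2\delta/\e$, the metric $g_\e$ has
components $g_{ij}(\e x)$, so it is uniformly equivalent to $\xi$. Moreover
$|x|\leq C\rho$ in this chart. Thus (\ref{mom}) implies (\ref{momw}). Cartan's
expansion gives, uniformly in $p$ and in the frame,
\begin{align*}
g^{ij}(\e x)\zeta_i\zeta_j
&=|\zeta|^2+\frac{\e^2}3K_p(x,\zeta)+O(\e^3|x|^3|\zeta|^2),\\
dv_{g_\e}&=\Big(1-\frac{\e^2}6\Ric_p(x,x)+O(\e^3|x|^3)\Big)dx .
\end{align*}
Insert these formulas in the three integrals which define $Q_{g_\e}(\eta u)$.
By (\ref{momw}), all the remainders are $O(\e^3)$, and we find
\[
\|\eta u\|_2^2=\|w_\e\|_2^2+O(\e^2),\qquad
Q_{g_\e}(\eta u)=Q_\xi(w_\e)-\e^2T_p(w_\e)+O(\e^3).
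\]
Comparison with (\ref{cut}) completes step 3.

\begin{step}
There are $x_0\in M$ and $a\in\R^n$ such that, along a subsequence,
\[
\limsup_{\e\to0}b(\e)\leq T_{x_0}(w),\qquad
\text{where } w=v(\cdot-a)/\|v\|_2 .
\]
\end{step}

\noindent By (\ref{momw}), the right side of (\ref{exp}) is bounded. Both terms
on the left are nonnegative, so $Q_\xi(w_\e)\to0$. Pass to a subsequence along
which $p_\e\to x_0$, the frames converge, and $w_\e$ converges weakly in
$H_1^2(\R^n)$ to some $w\geq0$. By Rellich's theorem on balls and by
(\ref{momw}) outside them, $w_\e\to w$ in $L^1(\R^n)$ and in $L^2(\R^n)$. Hence
$\|w\|_2=1$ and
\[
0\leq Q_\xi(w)\leq\lim_{\e\to0}Q_\xi(w_\e)=0 .
\]
By (\ref{eucl}), $w$ has the stated form. We also get
$\|\nabla w_\e\|_2\to\|\nabla w\|_2$, so $w_\e\to w$ strongly in
$H_1^2(\R^n)$. By (\ref{momw}), the region $|x|>R$ contributes at most
$CR^{-2}$ to the integrals in $T_{p_\e}(w_\e)$. Therefore
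$T_{p_\e}(w_\e)\to T_{x_0}(w)$. The claim follows from (\ref{exp}), since
$Q_\xi(w_\e)\geq0$.

\begin{step}
For every value of $a$, we have $A_0T_{x_0}(w)=\kappa_nS_g(x_0)$.
\end{step}

\noindent We drop the index $x_0$. Let $E=|\nabla v|^2-\lambda v^2+2\lambda v$.
Since $\tau\|v\|_1=\lambda$,
\[
\|v\|_2^2\,T(w)=\frac16\int\Ric(x+a,x+a)E\,dx-\frac13\int K(x+a,\nabla v)\,dx .
\]
The functions $v$ and $E$ are radial. In particular $x\wedge\nabla v=0$, so
$K(x+a,\nabla v)=K(a,\nabla v)$. By (\ref{intv}), $\int E=\lambda|\B|$ and
$\int\partial_iv\,\partial_jv=\frac12\lambda|\B|\delta_{ij}$. Hence
\begin{align*}
\int\Ric(x+a,x+a)E\,dx&=\frac{S_g(x_0)}n\int|x|^2E\,dx+\lambda|\B|\Ric(a,a),\\
\int K(x+a,\nabla v)\,dx&=\frac12\lambda|\B|\Ric(a,a),
\end{align*}
and the terms containing $a$ cancel in $T(w)$. Integrating (\ref{eqv}) against
$|x|^2v$ and against $|x|^2$, we get
\begin{align*}
\int|x|^2\big(|\nabla v|^2-\lambda v^2+\lambda v\big)
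&=n\int v^2=\frac{n(n+2)}2|\B|,\\
\lambda\int|x|^2v&=\lambda\int_\B|x|^2-2n\int v
=\Big(\frac{n\lambda}{n+2}-2n\Big)|\B| .
\end{align*}
The sum of these two identities is
$\int|x|^2E=\frac{n\lambda|\B|}2\big(\frac2{n+2}+\frac{n-2}\lambda\big)$.
Consequently
\[
T(w)=\frac{S_g(x_0)}{6n}\cdot\frac{n\lambda}{n+2}
\Big(\frac2{n+2}+\frac{n-2}\lambda\Big)=A_0^{-1}\kappa_nS_g(x_0).
\]

\begin{step}
End of the proof.
\end{step}

\noindent\textbf{a-} \emph{Existence.} By (\ref{B0}), there is a sequence
$(\e_j)$ such that $b(\e_j)>0$ and $A_0b(\e_j)\to B_0$. It is bounded, because
$B_0>0$ and $b(\e)\leq\lambda\e^{-2}$. We may therefore assume that
$\e_j\to\e_*\in[0,\infty)$.

If $\e_*=0$, steps 4 and 5 give $B_0\leq\kappa_nS_g(x_0)$ for some $x_0\in M$.
Since $\kappa_n>0$ for $n\geq2$ and $S_g\equiv0$ for $n=1$, we get
$B_0\leq\kappa_n\max_MS_g$. If $\e_*>0$, then $B_0=A_0b(\e_*)$ by continuity.
In both cases $B_0$ is finite, and the hypothesis of the theorem excludes the
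first case. Let $u\in\Lambda$ be a nonnegative maximizer in (\ref{defb}) for
$\e=\e_*$. With norms taken in the metric $g$, (\ref{max}) and (\ref{B0}) give
\[
B_0=A_0b(\e_*)\leq\|u\|_1^{-\frac4n}-A_0\|\nabla u\|_2^2\leq B_0 .
\]
Thus $u$ is an extremal function.

\medskip
\noindent\textbf{b-} \emph{Regularity.} Return to the metric $g_{\e_*}$ and
normalize $u$ as in (\ref{min}). Take $z=u+s\psi$ there, with
$\psi\in C^\infty(M)$. Since $\|z\|_1\leq m+|s|\,\|\psi\|_1$,
\[
0\leq2s\int_M\big(\langle\nabla u,\nabla\psi\rangle-\mu u\psi\big)
+2\tau m|s|\,\|\psi\|_1+O(s^2).
\]
Letting $s\to0$ from both sides, we obtain
\[
\Big|\int_M\big(\langle\nabla u,\nabla\psi\rangle-\mu u\psi\big)\Big|
\leq\tau m\|\psi\|_1 .
\]
So the distribution $\Delta u-\mu u$ belongs to $L^\infty(M)$. By elliptic
regularity, $u\in L^q$ implies $u\in W^{2,q}$ for $1<q<\infty$. Starting from
$q=2$ and using the Sobolev embeddings, we find that $u\in W^{2,q}(M)$ for
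every finite $q$. Hence $u\in C^{1,a}(M)$ for every $0<a<1$, and theorem 1 is
proved.

\end{document}
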